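\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{\ell}}}

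\title{Cross-constraints, bin packing\\ and products of Ramsey's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when one finite product of Ramsey's theorems is computably reducible to another. Only the factors of largest dimension matter, and at equal dimension a reduction exists exactly when the numbers of colors satisfy a bin packing condition. In particular, for all $n,k\geq 2$, Ramsey's theorem for $n$-tuples and $k+1$ colors is not computably reducible to finite products of Ramsey's theorem for $n$-tuples and $k$ colors. This was known for $k=2$. The proof uses a new form of Liu's cross-constraint problem and a low basis theorem for it.
\end{abstract}

\section{Introduction}

Many theorems of combinatorics can be read as \emph{problems}: the hypothesis describes a class of \emph{instances}, and the conclusion says that each instance has a \emph{solution}. A problem $\Psf$ is \emph{computably reducible} to a problem $\Qsf$, written $\Psf\leq_c\Qsf$, if each $\Psf$-instance $X$ computes a $\Qsf$-instance whose solutions, joined with $X$, all compute solutions to $X$. Unlike implication in reverse mathematics, this relation counts how often $\Qsf$ is used.

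Several variants will appear. In a \emph{strong} computable reduction ($\leq_{sc}$), the solution to $X$ is computed without access to $X$. Weihrauch and strong Weihrauch reductions ($\leq_W$ and $\leq_{sW}$) are the uniform versions of $\leq_c$ and $\leq_{sc}$. A \emph{strong omniscient} computable reduction ($\leq_{soc}$) is a strong computable reduction in which the $\Qsf$-instance need not be computable from $X$.

\subsection{Ramsey's theorem}

An instance of $\RT^n_k$ is a coloring $f:[\NN]^n\to k$ of the $n$-element subsets of $\NN$, and a solution is an infinite set $H$ such that $f$ is constant on $[H]^n$. We call $n$ the \emph{dimension}. For $1\leq d<k$, the \emph{achromatic} problem $\RT^n_{k,d}$ has the same instances, and asks only that $f$ take at most $d$ values on $[H]^n$. The case $d=k-1$ is the thin set theorem. For $n\geq 2$, a coloring is \emph{stable} if $\lim_y f(\vec x,y)$ exists for every $\vec x\in[\NN]^{n-1}$, and we write $\SRT$ for the restrictions to stable instances.

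Jockusch~\cite{jockusch} located the solutions of computable instances of $\RT^n_k$ in the arithmetic hierarchy, with bounds that depend on $n$ only. The number of colors is also invisible in reverse mathematics, since two successive applications of $\RT^n_k$ solve $\RT^n_{k^2}$. It does matter for a single application: Patey~\cite{patey} proved that $\SRT^n_{k+1}\not\leq_c\RT^n_k$ for all $n,k\geq2$.

\subsection{Products of problems}

An instance of $\prod_{i<p}\Psf_i$ consists of one instance of each $\Psf_i$, and a solution consists of a solution to each of them. The problem $\Psf^*$ allows any finite number of instances of $\Psf$. Products model parallel applications, in which no instance may depend on the solution to another. Products of Ramsey's theorems have been studied in the Weihrauch degrees by Dorais et al.~\cite{dorais}, Brattka and Rakotoniaina~\cite{br} and Dzhafarov et al.~\cite{dghpp}. Cervelle, Gaudelier and Levy Patey raised the following question, whose nontrivial range is $n,k\geq 2$.

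\begin{question}[{\cite[Question 1.1]{cgp}}]\label{q:main}
For which $n$ and $k$ does $\RT^n_{k+1}\leq_c(\RT^n_k)^*$ hold?
\end{question}

Liu~\cite{liu} had shown that $\SRT^2_3\not\leq_c(\SRT^2_2)^*$ and $\RT^1_3\not\leq_{soc}(\RT^1_2)^*$, answering a question of Cholak et al.~\cite{cdhp}. Building on his method, the authors of~\cite{cgp} proved that $\SRT^n_3\not\leq_c(\RT^n_2)^*$ for every $n\geq 2$. These results all concern $k=2$. We settle the remaining cases.

\begin{theorem}\label{thm:star}
For all $n,k\geq2$, $\SRT^n_{k+1}\not\leq_c(\RT^n_k)^*$.
\end{theorem}

More generally, one can ask to compare any two finite products. Two colorings with $k$ and $k'$ colors can be merged into one with $kk'$ colors. Within a given dimension, it turns out that nothing else is possible.

\begin{theorem}\label{thm:classification}
Let $\Psf=\prod_{i<p}\RT^{n_i}_{k_i}$ and $\Qsf=\prod_{s<r}\RT^{n'_s}_{\ell_s}$, where $p,r,n_i,n'_s\geq1$ and $k_i,\ell_s\geq2$. Let $n=\max_i n_i$ and $n'=\max_s n'_s$. Then $\Psf\leq_{sc}\Qsf$ if and only if
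\begin{itemize}
\item $n<n'$, or
\item $n=n'$ and there is a map $\pi:\{i:n_i=n\}\to\{s:n'_s=n\}$ such that $\prod_{\pi(i)=s}k_i\leq\ell_s$ for every $s$.
\end{itemize}
If $n\geq 2$, the same condition is equivalent to $\Psf\leq_c\Qsf$.
\end{theorem}

For instance, when $n\geq2$, three copies of $\RT^n_2$ do not reduce to two copies of $\RT^n_3$, although $2^3<3^2$. For single factors, Goto~\cite{goto} recently obtained the analogous classification under Borel--Tukey morphisms.

Both theorems follow from a result that covers achromatic problems as well. A \emph{signature} is a non-empty finite sequence $\bk=(k_i,d_i)_{i<p}$ with $1\leq d_i<k_i$. We put $\RT^n_\bk=\prod_{i<p}\RT^n_{k_i,d_i}$, and define $\SRT^n_\bk$ likewise.

\begin{definition}\label{def:packing}
A signature $\bk=(k_i,d_i)_{i<p}$ \emph{packs into} a signature $\bl=(\ell_s,q_s)_{s<r}$ if there are maps $\pi:p\to r$ and $h_s:\prod_{\pi(i)=s}k_i\to\ell_s$, for $s<r$, such that
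\[
|\{u_i: h_s(u)\in a\}|\leq d_i\qquad\text{whenever }\pi(i)=s\text{ and }a\in[\ell_s]^{q_s}.
\]
\end{definition}

When all $d_i$ and $q_s$ equal $1$, this says that each $h_s$ is injective, and we recover the condition $\prod_{\pi(i)=s}k_i\leq\ell_s$.

\begin{theorem}\label{thm:achromatic}
For all signatures $\bk,\bl$ and every $n\geq2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\bk$ packs into $\bl$;
\item[(b)] $\RT^n_\bk\leq_{sW}\RT^n_\bl$;
\item[(c)] $\RT^n_\bk\leq_c\RT^n_\bl$;
\item[(d)] $\SRT^n_\bk\leq_c\RT^n_\bl$;
\item[(e)] $\RT^1_\bk\leq_{soc}\RT^1_\bl$.
\end{enumerate}
\end{theorem}

Thus $\leq_{sW}$, $\leq_W$, $\leq_{sc}$ and $\leq_c$ coincide on products of a fixed dimension $n\geq2$.

\subsection{Definitions and notation}

We refer to Soare~\cite{soare} for computability theory. An integer $k$ is identified with $\{0,\dots,k-1\}$. We write $\sigma\preccurlyeq\tau$ when the string $\sigma$ is a prefix of $\tau$, and $[\sigma]$ for the class of infinite sequences extending $\sigma$. ``Almost all'' means all but finitely many.

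A \emph{Turing ideal} is a non-empty class of sets closed under join and downward under $\leq_T$. It is a \emph{Scott ideal} if for each of its members $Z$ it contains a set of PA degree over $Z$. It then contains a member of every non-empty $Z$-computably bounded $\Pi^0_1(Z)$ class.

A set $H$ is \emph{pre-homogeneous} for $g:[\NN]^{j+1}\to\ell$ if, for $\vec x\in[H]^j$, the color $g(\vec x,y)$ is the same for all $y\in H$ above $\vec x$. Besides the limit lemma, we use two classical facts.

\begin{itemize}
\item[(F1)] (Uniform low basis theorem~\cite{js}; see \cite[Theorem 4.1]{hjkls}.) Uniformly in $Z$, the jump $Z'$ computes a set $P$ of PA degree over $Z$ together with $(Z\oplus P)'$.
\item[(F2)] (Jockusch~\cite[Lemma 5.4]{jockusch}; see also~\cite{hj}.) If $g:[\NN]^{j+1}\to\ell$ is $Z$-computable, then every set of PA degree over $Z'$ computes an infinite pre-homogeneous set for $g$.
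\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:ideas} outlines the argument and its relation to earlier work. Section~\ref{sec:framework} defines the cross-constraint problem and proves a separation theorem parameterized by an ideal closed under this problem. Section~\ref{sec:basis} constructs a uniformly low such ideal. The three theorems above are deduced in Section~\ref{sec:reducibility}.

\section{Core ideas}\label{sec:ideas}

This section is informal. We consider $\RT^2_{k+1}$ against $r$ copies of $\RT^2_k$.

\subsection{Cross-constraint techniques}

The overall strategy is due to Liu~\cite{liu}, and its presentation in terms of ideals is that of~\cite{cgp}. The hard instance approximates a $\Delta^0_2$ coloring $f:\NN\to k+1$ with some genericity. Given $r$ computable $k$-colorings of pairs, one builds homogeneous sets by Mathias forcing.

To defeat a functional, consider the closed class of pairs $(X,Y)$ with the following property. Here $X$ is a $(k+1)$-coloring, $Y$ is a guess at the limit colors of the $r$ instances, and the functional makes no mistake about $X$ when given sets homogeneous for $Y$. If no $Y$ works for $X=f$, a finite extension forces a mistake. Otherwise, by genericity, some $Y$ works for each $X$ close to $f$. One then looks for reservoirs that are homogeneous for several such $Y$ at once, while the corresponding $X$ disagree. On these reservoirs the functional has only finitely many outputs.

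\subsection{Free classes}

In~\cite{liu,cgp}, the reservoirs come from two pairs $(X^0,Y^0)$ and $(X^1,Y^1)$, where $X^0$ and $X^1$ differ almost everywhere. The proof that such pairs exist uses the fact that a $2$-coloring is determined by any $2$-coloring that differs from it everywhere. This has no counterpart for $k\geq3$.

We allow arbitrarily many pairs, and ask only that at each large position some two of the colorings $X$ disagree. We call such a class of colorings \emph{free}. As in Liu's proof, we start from a situation in which as many options as possible are already excluded. The only remaining obstruction is that every color of some component of $Y$ determines a value of $X$, which is impossible with $k<k+1$ colors. For general signatures, this obstruction is a packing.

\subsection{Controlling the jump}

The coloring $f$ must be $\Delta^0_2$ and also generic relative to all the reservoirs. In~\cite{liu,cgp} this is handled by preserving a property called $\Gamma$-hyperimmunity. A low basis theorem for the two-pair problem with $k=2$ is also given in~\cite{cgp}. We use none of these results. Instead we make the reservoirs \emph{uniformly} low, so that $\emptyset'$ can build $f$ directly.

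The difficulty is that finitely many values of $Y$ may determine $X(y)$ for some $y$ admitting no computable bound. Failure of freeness is therefore not a closed condition. It becomes one if we restrict attention to the colorings $X$ that eventually repeat their digit $X(m)$, for a fixed $m$. These colorings are dense, and among them position $m$ acts as a limit of the positions $y\to\infty$. Extending a string by copies of an earlier digit is a device of Liu~\cite[Lemma 4.3]{liu}, who used it to keep pairs of strings incompatible.

\section{General framework}\label{sec:framework}

In this section and the next, $\bk=(k_i,d_i)_{i<p}$ and $\bl=(\ell_s,q_s)_{s<r}$ are signatures. We put
\[
K=\prod_{i<p}k_i,\qquad L=\prod_{s<r}\ell_s,\qquad \X=K^\NN\times L^\NN,
\]
where $K$ and $L$ are sets of tuples. An element $X\in K^\NN$ is an instance of $\RT^1_\bk$, with components $X_i:\NN\to k_i$. Similarly, $Y\in L^\NN$ has components $Y_s:\NN\to\ell_s$.

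\subsection{Left-fullness and freeness}

For $\cS\subseteq\X$, let $\dom\cS$ be its projection on $K^\NN$. By compactness, the projection of a closed class is closed, and that of a $\Pi^0_1(Z)$ class is $\Pi^0_1(Z)$. Following~\cite{cgp}, we say that $\cS$ is \emph{left-full below} $\rho\in K^{<\NN}$ if $[\rho]\subseteq\dom\cS$.

A \emph{side} is a tuple $\alpha=(\alpha_s)_{s<r}$ with $\alpha_s\in[\ell_s]^{q_s}$. Given a side $\alpha$ and an $r$-tuple $\vec E$ of subsets of $\NN$, let
\[
\cS[\alpha,\vec E]=\{(X,Y)\in\cS : Y_s(x)\in\alpha_s\text{ for all }s<r\text{ and }x\in E_s\}.
\]

\begin{definition}
Let $i<p$. A class $\A\subseteq K^\NN$ is \emph{$i$-free at $y$} if $\{X_i(y):X\in\A\}$ has more than $d_i$ elements. It is \emph{$i$-free from $m$} if it is $i$-free at every $y\geq m$.
\end{definition}

These properties pass to superclasses, and hold of a class if and only if they hold of its closure. Since $k_i>d_i$, a cylinder $[\rho]$ is $i$-free from $|\rho|$.

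\begin{definition}
An instance of the \emph{cross-constraint problem} $\CC(\bk,\bl)$ is a triple $(\cP,\rho,\vec A)$, where $\cP\subseteq\X$ is closed and left-full below $\rho$, and $\vec A$ is an $r$-tuple of infinite sets. A solution consists of $i<p$, a side $\alpha$, an integer $m$ and infinite sets $B_s\subseteq A_s$ such that $\dom\cP[\alpha,\vec B]$ is $i$-free from $m$.
\end{definition}

An instance is \emph{in} a Turing ideal $\M$ if $\vec A\in\M$ and $\cP$ is $\Pi^0_1(Z)$ for some $Z\in\M$. A solution is in $\M$ if $\vec B\in\M$.

\begin{definition}
A Turing ideal $\M$ is a \emph{cross-constraint ideal} if, for all signatures such that $\bk$ does not pack into $\bl$, every instance of $\CC(\bk,\bl)$ in $\M$ has a solution in $\M$.
\end{definition}

We keep the names used in~\cite{cgp}, although both definitions differ from theirs.

\subsection{A parameterized theorem}

We say that $f\in K^\NN$ is \emph{generic over} $\M$ if it is $1$-generic relative to every $Z\in\M$. That is, every $\Pi^0_1(Z)$ class containing $f$ contains a cylinder $[\rho]$ with $f\in[\rho]$.

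The next proof combines the forcing of~\cite[Theorem 2.1]{liu} with the treatment of pairs in Seetapun's theorem~\cite{ss}. This avoids passing through cohesive sets.

\begin{theorem}\label{thm:param}
Suppose that $\bk$ does not pack into $\bl$. Let $\M$ be a cross-constraint ideal, let $Z\in\M$, and let $f\in K^\NN$ be generic over $\M$. Let $\vec g$ be either an instance of $\RT^2_\bl$ in $\M$, or an arbitrary instance of $\RT^1_\bl$. Then $\vec g$ has a solution $\vec G$ such that $Z\oplus\vec G$ computes no $\RT^1_\bk$-solution to $f$.
\end{theorem}

\begin{proof}
In the case of singletons, write $g_s(x,y)=g_s(x)$ for $x<y$. In both cases, each set $\{y>x:g_s(x,y)=j\}$ belongs to $\M$.

Call a color $j$ \emph{$s$-available on $A$} if there is $x\in A$ such that $g_s(x,y)=j$ for infinitely many $y\in A$. For each $s$, choose an infinite $A^0_s\in\M$ whose set $C_s$ of $s$-available colors is minimal. Then $C_s\neq\emptyset$, and $C_s$ is the set of $s$-available colors on every infinite subset of $A^0_s$ in $\M$. Let $V$ be the non-empty set of sides $\alpha$ such that $\alpha_s\cap C_s\neq\emptyset$ for all $s$.

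A \emph{condition} is a tuple $((\vec F_\alpha)_{\alpha\in V},\vec A)$ such that, for all $\alpha\in V$ and $s<r$:
\begin{itemize}
\item $A_s\in\M$ is an infinite subset of $A^0_s$, and $F_{\alpha,s}$ is a finite set below $\min A_s$;
\item $g_s(x,y)\in\alpha_s$ whenever $x\in F_{\alpha,s}$, $y\in F_{\alpha,s}\cup A_s$ and $x<y$.
\end{itemize}
An \emph{extension} is a condition obtained by adding elements of $A_s$ to the sets $F_{\alpha,s}$ and shrinking the sets $A_s$. A descending sequence of conditions determines sets $G_{\alpha,s}$, the unions of the $F_{\alpha,s}$, and $g_s$ takes its values in $\alpha_s$ on $G_{\alpha,s}$.

Any given $F_{\alpha,s}$ can be enlarged. Indeed, take $j\in\alpha_s\cap C_s$ and $x\in A_s$ witnessing that $j$ is $s$-available on $A_s$. Add $x$ to $F_{\alpha,s}$ and replace $A_s$ by $\{y\in A_s:y>x,\ g_s(x,y)=j\}$.

For each $\alpha\in V$ and $i<p$, fix an index $e_{\alpha,i}$ and a set $D_{\alpha,i}\in[k_i]^{d_i}$. To this family we attach the requirement
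\[
\R:\quad\text{for some $\alpha\in V$ and $i<p$, $W^{Z\oplus\vec G_\alpha}_{e_{\alpha,i}}$ is not an infinite subset of $f_i^{-1}(D_{\alpha,i})$.}
\]
We claim that every condition $((\vec F_\alpha)_{\alpha\in V},\vec A)$ has an extension forcing $\R$.

For $Y\in L^\NN$ and $\alpha\in V$, a \emph{$(Y,\alpha)$-block} is a tuple of finite sets $E_s\subseteq A_s$ such that $Y_s(E_s)\subseteq\alpha_s$ and, in the case of pairs only, $g_s([E_s]^2)\subseteq\alpha_s$. Let $\cP$ be the class of all $(X,Y)\in\X$ such that each $Y_s$ takes its values in $C_s$, and
\begin{equation}\label{eq:P}
W^{Z\oplus(\vec F_\alpha\cup\vec E)}_{e_{\alpha,i}}\subseteq X_i^{-1}(D_{\alpha,i})
\end{equation}
for all $\alpha\in V$, $i<p$ and $(Y,\alpha)$-blocks $\vec E$. Here the union is taken componentwise. This class is $\Pi^0_1$ relative to a member of $\M$.

\medskip
\emph{Case 1: $f\notin\dom\cP$.} By compactness there is $N$ with the following property. For every $Y$ whose components take values in the sets $C_s$, the inclusion~\eqref{eq:P} fails for $X=f$, through a block contained in $[0,N)$ and a computation with use below $N$.

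For each $s$, choose an infinite $A'_s\subseteq A_s\cap[N,\infty)$ in $\M$ such that $g_s(x,\cdot)$ is constant on $A'_s$ for every $x\in A_s\cap[0,N)$. Call this constant value $Y_s(x)$. It is $s$-available on $A_s$, so it lies in $C_s$. Give $Y_s$ arbitrary values in $C_s$ elsewhere.

Take $\alpha$, $i$ and $\vec E$ as above for this $Y$. Replace $\vec F_\alpha$ by $\vec F_\alpha\cup\vec E$ and $\vec A$ by $\vec A'$. The result is a condition: for $x\in E_s$ and $y\in A'_s$ we have $g_s(x,y)=Y_s(x)\in\alpha_s$, and pairs from $E_s$ have their color in $\alpha_s$ by the definition of a block (for singletons, because $g_s=Y_s$ on $E_s$). This condition preserves the computation, so it forces $W^{Z\oplus\vec G_\alpha}_{e_{\alpha,i}}\not\subseteq f_i^{-1}(D_{\alpha,i})$.

\medskip
\emph{Case 2: $f\in\dom\cP$.} By genericity, $\cP$ is left-full below some $\rho$. Let $(i,\alpha,m,\vec B)$ be a solution in $\M$ to $(\cP,\rho,\vec A)$. The class $\cP[\alpha,\vec B]$ and the sets $B_s$ are non-empty, so each $\alpha_s$ meets $C_s$, and $\alpha\in V$. Replace $\vec A$ by $\vec B$.

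Suppose that $y\in W^{Z\oplus\vec G_\alpha}_{e_{\alpha,i}}$, for some descending sequence through this extension. Then $y\in W^{Z\oplus(\vec F_\alpha\cup\vec E)}_{e_{\alpha,i}}$ for some finite sets $E_s\subseteq G_{\alpha,s}\cap B_s$. The tuple $\vec E$ is a $(Y,\alpha)$-block for every $(X,Y)\in\cP[\alpha,\vec B]$. By~\eqref{eq:P}, the class $\dom\cP[\alpha,\vec B]$ is not $i$-free at $y$, so $y<m$. Hence the extension forces $W^{Z\oplus\vec G_\alpha}_{e_{\alpha,i}}$ to be finite. This proves the claim.

\medskip
Now take a descending sequence that makes every $G_{\alpha,s}$ infinite and forces each of the countably many requirements. Each $\vec G_\alpha$ is a solution to $\vec g$. If every $Z\oplus\vec G_\alpha$ computed a solution to $f$, the indices and color sets of these solutions would give a requirement that fails.
\end{proof}

\section{A cross-constraint basis theorem}\label{sec:basis}

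The aim of this section is the following theorem.

\begin{theorem}\label{thm:low}
For every set $Q$ there is a sequence $Q=Z_0\leq_T Z_1\leq_T\cdots$ such that the jumps $Z'_t$ are uniformly $Q'$-computable, and $\M=\{X:\exists t\ X\leq_T Z_t\}$ is a cross-constraint ideal.
\end{theorem}

\subsection{Conditions}\label{sec:conditions}

We fix the following \emph{data}: a set $Z$, a $\Pi^0_1(Z)$ class $\cP\subseteq\X$, a string $\rho\in K^{<\NN}$, $Z$-c.e.\ sets $A_0,\dots,A_{r-1}$, an index $i<p$ and a side $\alpha$. We do not assume that $(\cP,\rho,\vec A)$ is an instance, because the construction will be run on all indices. Let $m=|\rho|$. In this subsection and the next, \emph{free} means $i$-free from $m$.

A \emph{stem} is an $r$-tuple $\sigma$ of binary strings of the same length such that $\sigma_s$, read as a finite set, is contained in $A_s$. The set of stems is $Z$-c.e. We abbreviate $\cS[\alpha,\sigma]$ to $\cS[\sigma]$. This is a relatively clopen subset of $\cS$. A \emph{frame} is a free clopen subset of $[\rho]$. Frames are finite objects, and one can decide whether a clopen set is a frame.

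\begin{definition}
Let $\sigma$ be a stem, $U$ a frame, and $\Omega$ a $Z$-c.e.\ set of stems. A \emph{witness} for $(\sigma,U,\Omega)$ is a closed class $\cS\subseteq\cP[\sigma]$ such that $\dom\cS=U$ and, for every $\tau\in\Omega$, the class $\dom\cS[\tau]$ is not free. The triple is a \emph{condition} if it has a witness.
\end{definition}

No effectiveness is required of the witness. The stems in $\Omega$ are forbidden: if $(\sigma,U,\Omega)$ is a condition, then $\sigma\notin\Omega$, since $\dom\cS[\sigma]=U$ is free.

Given a frame $U$, let
\[
\DD_U=\{X\in U: X(y)=X(m)\text{ for almost all }y\}.
\]
This is a countable dense subset of $U$. We code its members by finite strings, so that it can be listed effectively.

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item[(a)] If a finite set $\A_0\subseteq\DD_U$ is $i$-free at $m$, one can compute $b\geq m$ such that $\A_0$ is $i$-free from $b$. In particular, freeness of finite subsets of $\DD_U$ is decidable.
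\item[(b)] Every free subset of $\DD_U$ has a finite free subset.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $b$ such that $X(y)=X(m)$ for all $X\in\A_0$ and $y\geq b$. For (b), choose a finite subset that is $i$-free at $m$, take $b$ as in (a), and add $d_i+1$ elements for each $y\in[m,b)$.
\end{proof}

A \emph{section} for $(\sigma,U,\Omega)$ is a map $\Psi:\DD_U\to L^\NN$ whose graph $\Gamma$ is contained in $\cP[\sigma]$, and such that $\dom\Gamma[\tau]$ is not free for any $\tau\in\Omega$.

\begin{lemma}\label{lem:sections}
The sections for $(\sigma,U,\Omega)$ form a $\Pi^0_1(Z)$ subclass of $(L^\NN)^{\DD_U}$, uniformly in the triple and the data. This class is non-empty if and only if the triple is a condition. Hence $Z'$ decides, uniformly, whether a triple is a condition.
\end{lemma}

\begin{proof}
The inclusion $\Gamma\subseteq\cP[\sigma]$ is $\Pi^0_1(Z)$. By Lemma~\ref{lem:finite}, the second requirement says that for every $\tau\in\Omega$ and every finite free $\A_0\subseteq\DD_U$, some $X\in\A_0$ lies outside $\dom\Gamma[\tau]$. This is also $\Pi^0_1(Z)$. The ambient space is effectively compact, so $Z'$ decides non-emptiness.

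Given a witness $\cS$, choose $\Psi(X)$ with $(X,\Psi(X))\in\cS$ for each $X\in\DD_U$. This is a section.

Conversely, let $\cS$ be the closure of the graph $\Gamma$ of a section. Then $\cS\subseteq\cP[\sigma]$. Moreover $\dom\cS=U$, since it is closed and $\DD_U$ is dense in $U$. Let $\tau\in\Omega$. As $\X[\tau]$ is clopen, $\cS[\tau]$ is the closure of $\Gamma[\tau]$. So $\dom\cS[\tau]$ is contained in the closure of $\dom\Gamma[\tau]$, and is not free.
\end{proof}

\subsection{Deciding the jump}

The next lemma uses the classical fact that a continuous surjection between compact spaces has an irreducible restriction.

\begin{lemma}\label{lem:dichotomy}
Let $(\sigma,U,\Omega)$ be a condition and let $\Delta$ be a $Z$-c.e.\ set of stems extending $\sigma$. If $(\sigma,U,\Omega\cup\Delta)$ is not a condition, then $(\tau,U',\Omega)$ is a condition for some $\tau\in\Delta$ and some frame $U'\subseteq U$.
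\end{lemma}

\begin{proof}
A closed subclass of a witness is again a witness, provided its projection is $U$. By compactness of the fibers, the intersection of a chain of witnesses has projection $U$. By Zorn's lemma, there is therefore a witness $\cS$ for $(\sigma,U,\Omega)$ that is minimal for inclusion. It is not a witness for $(\sigma,U,\Omega\cup\Delta)$, so $\dom\cS[\tau]$ is free for some $\tau\in\Delta$.

We claim that the interior $O$ of $\dom\cS[\tau]$ is dense in $\dom\cS[\tau]$. Let $[\mu]$ be a cylinder meeting $\dom\cS[\tau]$, and let $\C=\cS[\tau]\cap([\mu]\times L^\NN)$. This is a non-empty relatively clopen subset of $\cS$. By minimality, $\dom(\cS\setminus\C)$ is a proper closed subset of $U$. Its complement in $U$ is a non-empty open set contained in $\dom\C$, hence in $[\mu]\cap O$. This proves the claim.

It follows that $O$ is free. Choose a cylinder $[\mu]\subseteq O$, which is $i$-free from $|\mu|$. For each $y\in[m,|\mu|)$, add $d_i+1$ cylinders contained in $O$ to obtain $i$-freeness at $y$. The union is a frame $U'\subseteq O$, and $\cS[\tau]\cap(U'\times L^\NN)$ is a witness for $(\tau,U',\Omega)$.
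\end{proof}

We say that a condition $(\sigma,U,\Omega)$ \emph{blocks} $s<r$ if, for almost all $x\in A_s$, the set $\Omega$ contains a stem which, read as a tuple of finite sets, is $\sigma$ with $x$ added to $\sigma_s$.

\begin{lemma}\label{lem:construction}
Uniformly in indices for the data, $Z'$ computes an $r$-tuple of sets $\vec B$ together with $(Z\oplus\vec B)'$. If $(\cP,\rho,\vec A)$ is an instance of $\CC(\bk,\bl)$, then either $(i,\alpha,m,\vec B)$ is a solution to it, or some condition blocks some $s<r$.
\end{lemma}

\begin{proof}
Let $(\sigma^0,U^0,\Omega^0)$ consist of the empty stem, the frame $[\rho]$ and the empty set. It is a condition if and only if $\cP$ is left-full below $\rho$. If it is not, let every $B_s$ be empty.

Otherwise we define conditions $(\sigma^e,U^e,\Omega^e)$ by induction. Let $\Delta^e$ be the set of stems $\tau\succcurlyeq\sigma^e$ such that $\Phi_e^{Z\oplus\tau}(e)$ halts, with all queries to $\tau$ below its length. If $(\sigma^e,U^e,\Omega^e\cup\Delta^e)$ is a condition, pass to it, and call stage $e$ \emph{negative}. If not, search for a condition $(\tau,U',\Omega^e)$ as in Lemma~\ref{lem:dichotomy}, and pass to it. In both cases, append a $0$ to each string of the stem to obtain the next condition. By Lemma~\ref{lem:sections}, all this is uniformly $Z'$-computable. Let $\vec B=\bigcup_e\sigma^e$.

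If stage $e$ is not negative, then $\Phi_e^{Z\oplus\vec B}(e)$ halts. If it is negative, then $\sigma^t\notin\Delta^e$ for all $t>e$, because $\Delta^e\subseteq\Omega^t$. So $\Phi_e^{Z\oplus\vec B}(e)$ diverges. Thus the construction computes $(Z\oplus\vec B)'$.

Now suppose that $(\cP,\rho,\vec A)$ is an instance. We have $U^e\subseteq\dom\cP[\sigma^e]$ for all $e$, so by compactness
\[
\bigcap_e U^e\subseteq\dom\cP[\alpha,\vec B].
\]
The intersection is free. Indeed, if it were contained in a clopen set $\{X:X_i(y)\in D\}$ with $y\geq m$ and $|D|=d_i$, then so would be some $U^e$. Hence we have a solution, provided every $B_s$ is infinite.

Suppose that $B_s\subseteq[0,b)$. Let $e$ be the index of a machine that searches the $s$-th component of its oracle for an element at least $b$, and halts if it finds one. Stage $e$ is negative. So $(\sigma^e,U^e,\Omega^e\cup\Delta^e)$ is a condition, and it blocks $s$.
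\end{proof}

\subsection{Combinatorial lemmas}

It remains to choose the data so that no condition blocks any component.

An instance $(\cP',\rho',\vec A')$ \emph{refines} an instance $(\cP,\rho,\vec A)$ if $\cP'\subseteq\cP$, $\rho'\succcurlyeq\rho$ and $A'_s\subseteq A_s$ for all $s$. Every solution to a refinement is a solution to the original instance.

\begin{definition}
Let $i<p$, $s<r$ and $a\in[\ell_s]^{q_s}$. An instance $(\cP,\rho,\vec A)$ \emph{excludes} $(i,s,a)$ if for every $b$, for almost all $x\in A_s$, the class
\begin{equation}\label{eq:exclude}
\{X\in[\rho]:\exists Y\ ((X,Y)\in\cP\text{ and }Y_s(x)\in a)\}
\end{equation}
is not $i$-free from $b$.
\end{definition}

A triple excluded by an instance is excluded by all its refinements.

\begin{lemma}\label{lem:blocked}
With the data of Section~\ref{sec:conditions}, suppose that $(\cP,\rho,\vec A)$ is an instance and that some condition blocks $s$. Let $\M$ be a Scott ideal containing $Z$ and $\vec A$. Then some refinement of $(\cP,\rho,\vec A)$ in $\M$ excludes $(i,s,\alpha_s)$.
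\end{lemma}

\begin{proof}
Let $(\sigma,U,\Omega)$ block $s$. By Lemma~\ref{lem:sections}, it has a section $\Psi\in\M$. The sets
\[
\C_x=\{X\in\DD_U:\Psi(X)_s(x)\in\alpha_s\}
\]
are uniformly $\Psi$-computable. If $\tau$ is obtained from $\sigma$ by adding $x$ to $\sigma_s$, then $\C_x=\dom\Gamma[\tau]$, where $\Gamma$ is the graph of $\Psi$. So for almost all $x\in A_s$, the set $\C_x$ is not $i$-free from $m$. We discard the exceptional $x$.

We first find, in $\M$, an infinite set $A'\subseteq A_s$ and bounds $(b_x)_{x\in A'}$ such that each $\C_x$ fails to be $i$-free at some $y\in[m,b_x]$. If only finitely many $\C_x$ are $i$-free at $m$, discard these and put $b_x=m$. Otherwise, search for an increasing sequence of elements $x\in A_s$, each with a finite subset of $\C_x$ that is $i$-free at $m$. Lemma~\ref{lem:finite}(a) then gives $b_x$.

Consider the sequences $(y_x,D_x)_{x\in A'}$ such that $m\leq y_x\leq b_x$, $D_x\in[k_i]^{d_i}$, and $X_i(y_x)\in D_x$ for all $X\in\C_x$. Relative to a member of $\M$, they form a non-empty computably bounded $\Pi^0_1$ class. So $\M$ contains such a sequence. After thinning $A'$ within $\M$, we may assume that either $x\mapsto y_x$ is strictly increasing, or $(y_x,D_x)$ has a constant value $(y,D)$. Let
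\[
\cP'=\{(X,Y)\in\cP:\ \forall x\in A'\ (Y_s(x)\in\alpha_s\rightarrow X_i(y_x)\in D_x)\}.
\]
This class is $\Pi^0_1$ relative to a member of $\M$. It contains $\Gamma$, so $U\subseteq\dom\cP'$.

Choose $\rho'\succcurlyeq\rho$ with $[\rho']\subseteq U$. In the constant case, choose it so that moreover $X_i(y)\notin D$ for all $X\in[\rho']$. This is possible because $U$ is $i$-free at $y$. Let $\vec A'$ be $\vec A$ with $A_s$ replaced by $A'$. Then $(\cP',\rho',\vec A')$ is a refinement in $\M$.

For this refinement, for $a=\alpha_s$ and for $x\in A'$, consider the class~\eqref{eq:exclude}. In the constant case it is empty. In the increasing case it is not $i$-free at $y_x$, and $y_x$ tends to infinity. In both cases $(i,s,\alpha_s)$ is excluded.
\end{proof}

The packing condition enters only through the following lemma.

\begin{lemma}\label{lem:packing}
Suppose that $\bk$ does not pack into $\bl$. For every instance of $\CC(\bk,\bl)$, there are $i<p$ and a side $\alpha$ such that none of the triples $(i,s,\alpha_s)$, for $s<r$, is excluded.
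\end{lemma}

\begin{proof}
Suppose that $(\cP,\rho,\vec A)$ is a counterexample. Then for each $i<p$ there is $\pi(i)<r$ such that $(i,\pi(i),a)$ is excluded for every $a$. Otherwise, choosing a non-excluded $\alpha_s$ for each $s$ would give a side as in the statement.

Fix $s<r$ and let $I=\pi^{-1}(s)$. Take $x\in A_s$ so large that, for all $i\in I$ and $a\in[\ell_s]^{q_s}$, the class~\eqref{eq:exclude} fails to be $i$-free at some position $y_{i,a}\geq|\rho|$. For $u\in\prod_{i\in I}k_i$, choose $X^u\in[\rho]$ such that $X^u_i(y)=u_i$ for all $i\in I$ and $y\geq|\rho|$. By left-fullness there is $Y^u$ with $(X^u,Y^u)\in\cP$. Put $h_s(u)=Y^u_s(x)$.

If $h_s(u)\in a$, then $X^u$ belongs to the class~\eqref{eq:exclude}, and $u_i=X^u_i(y_{i,a})$ for $i\in I$. So $\{u_i:h_s(u)\in a\}$ has at most $d_i$ elements. Thus $\pi$ and the maps $h_s$ pack $\bk$ into $\bl$, a contradiction.
\end{proof}

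\subsection{A uniformly low cross-constraint ideal}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
A \emph{task} consists of signatures $\bk$ and $\bl$, an integer $u$, a string $\rho$, an index $i$, a side $\alpha$, and indices for a $\Pi^0_1(Z_u)$ class $\cP$ and for $Z_u$-c.e.\ sets $\vec A$. Fix a computable list of all tasks in which the $t$-th task has $u\leq t$.

Let $Z_0=Q$. Given $Z_t$, translate the indices of the $t$-th task into indices relative to $Z_t$. Lemma~\ref{lem:construction}, with $Z=Z_t$, gives a tuple $\vec B^t$. Let $P_t$ be of PA degree over $Z_t\oplus\vec B^t$, as in (F1), and put $Z_{t+1}=Z_t\oplus\vec B^t\oplus P_t$. Then $Z'_{t+1}$ is computable from $Z'_t$ uniformly in $t$. So the jumps are uniformly $Q'$-computable, and $\M$ is a Scott ideal.

Suppose that $\bk$ does not pack into $\bl$, and consider an instance of $\CC(\bk,\bl)$ in $\M$. There are only finitely many triples $(i,s,a)$. We may therefore choose a refinement $(\cP,\rho,\vec A)$ in $\M$ that excludes as many of them as possible. Take $i$ and $\alpha$ from Lemma~\ref{lem:packing} for this refinement, and let $t$ be the position of a task describing these data.

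If a condition for these data, with $Z=Z_t$, blocked some $s$, then Lemma~\ref{lem:blocked} would give a further refinement in $\M$ that also excludes $(i,s,\alpha_s)$. This contradicts maximality. By Lemma~\ref{lem:construction}, $(i,\alpha,|\rho|,\vec B^t)$ is a solution to the refinement, and hence to the original instance.
\end{proof}

\begin{corollary}\label{cor:generic}
For every set $Q$ and every signature $\bk$, there are a cross-constraint ideal $\M$ containing $Q$ and a $Q'$-computable $f\in K^\NN$ that is generic over $\M$.
\end{corollary}

\begin{proof}
Take $\M$ from Theorem~\ref{thm:low} and build $f$ by finite extensions. At stage $\langle t,e\rangle$, with current string $\rho$, ask $Z'_t$ whether the $e$-th $\Pi^0_1(Z_t)$ class contains $[\rho]$. If not, extend $\rho$ to a string whose cylinder is disjoint from this class. In either case, append one more letter.
\end{proof}

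\section{Reducibility results}\label{sec:reducibility}

\subsection{Products of a fixed dimension}

We pass from pairs to higher dimensions through pre-homogeneous sets, as in~\cite{patey,cgp}.

\begin{lemma}\label{lem:dimension}
For every $n\geq2$ there is a set $Q$, with $Q'\leq_T\emptyset^{(n-1)}$, that has the following property. For every computable $g:[\NN]^n\to\ell$ there are a $Q$-computable $\widehat g:[\NN]^2\to\ell$ and a $Q$-computable strictly increasing $\theta:\NN\to\NN$ such that $g([\theta(G)]^n)\subseteq\widehat g([G]^2)$ for every set $G$.
\end{lemma}

\begin{proof}
Let $Q_0=\emptyset$. By (F1), let $Q_{j+1}$ compute $Q'_j$, have PA degree over $Q'_j$, and satisfy $Q'_{j+1}\leq_T Q''_j$. By induction, $Q'_j\leq_T\emptyset^{(j+1)}$. Put $Q=Q_{n-2}$.

Let $h$ be a $Q_j$-computable coloring of $(t+1)$-tuples. By (F2), $Q_{j+1}$ computes an infinite pre-homogeneous set $\{c_0<c_1<\cdots\}$ for $h$. Define a $Q_{j+1}$-computable coloring of $t$-tuples by
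\[
\widehat h(x_1,\dots,x_t)=h(c_{x_1},\dots,c_{x_t},c_{x_t+1}).
\]
Every color taken by $h$ on $\{c_x:x\in G\}$ is taken by $\widehat h$ on $G$. Apply this step $n-2$ times, starting from $g$, and let $\theta$ be the composition of the enumerations.
\end{proof}

\begin{proposition}\label{prop:hard}
For every $n\geq2$ and every signature $\bk$, there is a computable instance $\vec h$ of $\SRT^n_\bk$ with the following property. Whenever $\bk$ does not pack into $\bl$, every computable instance of $\RT^n_\bl$ has a solution that computes no solution to $\vec h$.
\end{proposition}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:dimension}, and $\M$ and $f$ from Corollary~\ref{cor:generic}. Since $f\leq_T\emptyset^{(n-1)}$, the limit lemma applied $n-1$ times gives computable colorings $h_i:[\NN]^n\to k_i$ such that
\[
f_i(x)=\lim_{y_1}\cdots\lim_{y_{n-1}}h_i(x,y_1,\dots,y_{n-1}),
\]
where all the limits exist. In particular each $h_i$ is stable. Taking the limits along an infinite set $H$ shows that $f_i(H)\subseteq h_i([H]^n)$. So every solution to $\vec h$ is an $\RT^1_\bk$-solution to $f$.

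Let $\vec g$ be a computable instance of $\RT^n_\bl$, where $\bk$ does not pack into $\bl$. Lemma~\ref{lem:dimension} gives $\widehat g_s$ and $\theta_s$ for each $s$. By Theorem~\ref{thm:param} with $Z=Q$, the instance $(\widehat g_s)_{s<r}$ of $\RT^2_\bl$ has a solution $\vec G$ such that $Q\oplus\vec G$ computes no solution to $f$. The sets $\theta_s(G_s)$ form a solution to $\vec g$, and they are computable from $Q\oplus\vec G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:achromatic}]
Assume (a), with maps $\pi$ and $h_s$ as in Definition~\ref{def:packing}. Given an instance $(f_i)_{i<p}$ of any dimension, let
\[
g_s(\vec x)=h_s\big((f_i(\vec x))_{\pi(i)=s}\big).
\]
If $g_s$ takes at most $q_s$ values on a set and $\pi(i)=s$, then $f_i$ takes at most $d_i$ values on that set. This is a strong Weihrauch reduction in every dimension, which gives (b) and (e). Clearly (b) implies (c), and (c) implies (d). By Proposition~\ref{prop:hard}, (d) implies (a).

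Finally, if (a) fails, take $\M$ and $f$ from Corollary~\ref{cor:generic} with $Q=\emptyset$. By Theorem~\ref{thm:param} for singletons, the $\Delta^0_2$ instance $f$ witnesses the failure of (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
The signature with the single entry $(k+1,1)$ does not pack into any signature whose entries all equal $(k,1)$. The instance given by Proposition~\ref{prop:hard} does not depend on the number of these entries, so it witnesses $\SRT^n_{k+1}\not\leq_c(\RT^n_k)^*$.
\end{proof}

The same argument applies to any single problem on each side.

\begin{corollary}
For $n\geq2$, $\RT^n_{k,d}\leq_c(\RT^n_{\ell,q})^*$ if and only if $\RT^n_{k,d}\leq_c\RT^n_{\ell,q}$. For $q=1$, this holds if and only if $k\leq d\ell$.
\end{corollary}

\begin{proof}
A signature with one entry packs into $\bl$ if and only if it packs into one entry of $\bl$. For $q=1$, a packing is a map from $k$ to $\ell$ whose fibers have at most $d$ elements. Apply Proposition~\ref{prop:hard} and Theorem~\ref{thm:achromatic}.
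\end{proof}

\subsection{Products of mixed dimensions}

Brattka and Rakotoniaina~\cite[Theorem 3.24]{br} showed that an instance of lower dimension can be absorbed uniformly, at the price of one extra color. Non-uniformly, the extra color is not needed.

\begin{lemma}\label{lem:absorb}
For all $n,k\geq2$ and $j\geq1$, $\RT^{n-1}_j\times\RT^n_k\leq_{sc}\RT^n_k$.
\end{lemma}

\begin{proof}
Let $b:[\NN]^{n-1}\to j$ and $c:[\NN]^n\to k$. For $x_1<\dots<x_n$, write $u=b(x_1,\dots,x_{n-1})$ and $v=b(x_2,\dots,x_n)$, and put
\[
g(x_1,\dots,x_n)=
\begin{cases}
0&\text{if }u<v,\\
1&\text{if }u>v,\\
c(x_1,\dots,x_n)&\text{if }u=v.
\end{cases}
\]
Let $H$ be an infinite $g$-homogeneous set. If its color is not $1$, then $u\leq v$ for every $n$-tuple from $H$. Choose $\vec x\in[H]^{n-1}$ with $b(\vec x)$ maximal, and let $H'$ be the part of $H$ above $\vec x$. For $\vec y\in[H']^{n-1}$, sliding a window of length $n-1$ along the concatenation $\vec x\vec y$ gives $b(\vec x)\leq b(\vec y)$. Hence $b(\vec y)=b(\vec x)$.

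If the color of $H$ is $1$, then $u\geq v$ throughout, and we choose $b(\vec x)$ minimal instead. In both cases $H'$ is $b$-homogeneous. So $g=c$ on $[H']^n$, and $H'$ is also $c$-homogeneous. Being a final segment of $H$, it is $H$-computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Adding dummy variables and merging colorings shows that a finite product of Ramsey's theorems of dimensions less than $t$ strongly reduces to $\RT^{t-1}_j$ for some $j$. By Lemma~\ref{lem:absorb}, it can be absorbed into any factor of dimension $t$. This has two consequences. First, if $n<n'$ then $\Psf\leq_{sc}\Qsf$. Second, each of $\Psf$ and $\Qsf$ is $\leq_{sc}$-equivalent to the product of its factors of largest dimension.

If $n=n'$, the result therefore follows from Theorem~\ref{thm:achromatic}. For $n=1$, we use item (e) and the fact that the reduction obtained from a packing is strong in every dimension.

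Suppose that $n>n'$ and $\Psf\leq_c\Qsf$. Then $n\geq 2$ and $\RT^n_2\leq_c\Qsf$. By the first consequence,
\[
\RT^n_2\times\RT^n_2\leq_c\Qsf\times\Qsf\leq_c\RT^n_2.
\]
This contradicts Theorem~\ref{thm:achromatic}, since $2\cdot2>2$.
\end{proof}

Our results concern one round of parallel applications. Grouping colors shows that $t$ successive applications of $\RT^2_k$ solve $\RT^2_{k^t}$. Theorem~\ref{thm:star} answers the following question negatively for $t=1$, and we leave the other cases open.

\begin{question}
Let $k,t\geq2$. Can $\RT^2_{k^t+1}$ be solved by $t$ successive applications of $(\RT^2_k)^*$?
\end{question}

\end{document}
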